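\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Ord}{\mathrm{ORD}}
\newcommand{\J}{\overline{J}}

\title{A short proof of Carlson's recurrence theorems for $\mathcal R_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the four recurrence theorems in Carlson's \emph{Structural Properties of $\mathcal R_2$, Part I}, for all the structures $\mathcal R_2^\rho$. The theory of incompressible sets used in the original proof is replaced by a single minimality argument. The Recurrence Theorem for Small Intervals is obtained under a weaker hypothesis.
\end{abstract}

\section{Introduction}

\subsection*{The structure}

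We use the definition in \cite[Section 2]{I}. Fix an additively indecomposable ordinal $\rho$. The case $\rho=1$ is the pure structure $\mathcal R_2$. An ordinal is identified with the set of smaller ordinals. A \emph{multiple} of $\sigma$ is an ordinal $\sigma\cdot\zeta$, and it is a \emph{limit multiple} if $\zeta$ is a limit ordinal. Let $\fl x$ be the largest multiple of $\rho$ that is at most $x$. For $\xi<\rho$, put $f_\xi(x)=x+\xi$ if $x=\fl x$, and $f_\xi(x)=\fl x$ otherwise. The structure is
\[
\mathcal R_2^\rho=(\Ord,(f_\xi)_{\xi<\rho},\le,\le_1,\le_2),
\]
with $\le_1$ and $\le_2$ defined below. Every class of ordinals is regarded as a substructure by restricting the relations and the graphs of the $f_\xi$. The symbol $\cong$ refers to these substructures.

A \emph{pattern} is a finite set of ordinals closed under $\fl{\cdot}$ (a ``finite closed set'' in \cite{I}). A \emph{covering} of a pattern $Z$ is a strictly increasing map $h:Z\to\Ord$ with two properties:
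\begin{itemize}
\item It is an embedding for the $f_\xi$. That is, if $\sigma$ is a multiple of $\rho$, $\xi<\rho$ and $\sigma+\xi\in Z$, then $h(\sigma)$ is a multiple of $\rho$ and $h(\sigma+\xi)=h(\sigma)+\xi$.
\item For $k=1,2$, if $x\le_k y$ then $h(x)\le_k h(y)$.
\end{itemize}
The image of a covering is a pattern. Coverings can be composed, and restricted to subpatterns.

For patterns $X<Y$, we say that $Y$ \emph{recurs below $v$ over $X$} if, for every $b<v$, some covering of $X\cup Y$ fixes $X$ pointwise and maps $Y$ into $(b,v)$. We omit ``over $X$'' when $X$ is empty. A \emph{reflection} of $Z$ into $u$ is a covering $Z\to u$ that fixes $Z\cap u$ pointwise. For $u\le v$ consider the following conditions.
\begin{itemize}
\item[(D$_1$)] Every pattern $Z\subseteq v$ has a reflection into $u$.
\item[(D$_2$)] Every pattern $Z\subseteq v$ has a reflection $h$ into $u$ such that $h(z)\le_1u$ whenever $z\in Z$ and $z\le_1v$. (For $z<u$ this requirement is automatic.)
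\item[(U)] For all patterns $X<Y$ contained in $u$, if $Y$ recurs below $u$ over $X$, then $Y$ recurs below $v$ over $X$.
\end{itemize}
By recursion on $v$, define $u\le_1v$ to mean $u\le v$ and (D$_1$), and then $u\le_2v$ to mean $u\le v$, (D$_2$) and (U).

\subsection*{The result}

A \emph{root} is a $\le_1$-minimal ordinal. Let $\kappa_\alpha$ $(\alpha<\theta_1)$ enumerate the roots, where $\theta_1=\infty$ is allowed. Let $m(x)$ be the largest $y$ with $x\le_1y$, or $\infty$ if these $y$ are unbounded; Carlson writes $\max_1(x)$. Put $I_\alpha=\{y:\kappa_\alpha\le_1y\}$. We read $x+\infty$ as $\infty$, and omit the endpoint $\infty$ from intervals.

When $\alpha<\theta_1$ is a fixed positive multiple of $\rho$, let $\nu_\xi$ $(\xi<\theta_2)$ enumerate the $\le_2$-minimal ordinals in $I_\alpha$ that are multiples of $\kappa_\alpha$. Put $\J_\xi=[\nu_\xi,\nu_{\xi+1}]$ if $\xi+1<\theta_2$, and $\J_\xi=I_\alpha\cap[\nu_\xi,\infty)$ if $\xi+1=\theta_2$.

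\begin{theorem}\leavevmode
\begin{enumerate}
\item[\rm(A)] {\rm(First Recurrence Theorem for $\le_1$.)} If $\alpha+1<\theta_1$ and $0<\beta<\theta_1$, then $\alpha+\beta<\theta_1$ and $I_{\alpha+\beta}\cong I_\beta$.

\item[\rm(B)] {\rm(Second Recurrence Theorem for $\le_1$.)} If $\alpha=\rho\cdot\omega^\beta<\theta_1$, then $m(\kappa_\alpha)=\kappa_\alpha+m(\kappa_\beta)$ and $(\kappa_\alpha,m(\kappa_\alpha)]\cong(0,m(\kappa_\beta)]$.
\end{enumerate}
In the remaining parts, $\alpha<\theta_1$ is any positive multiple of $\rho$ and $\kappa=\kappa_\alpha$.
\begin{enumerate}
\item[\rm(C)] {\rm(Recurrence Theorem for Small Intervals.)} If $\delta$ is a multiple of $\kappa$, then there are no $x\le\delta<y<\delta+\kappa$ with $x\le_2y$, and $(0,\kappa]\cong(\delta,\delta+\kappa]$.

\item[\rm(D)] {\rm(First Recurrence Theorem for $\le_2$.)} If $\xi+1<\theta_2$ and $0<\eta<\theta_2$, then $\xi+\eta<\theta_2$ and $\J_{\xi+\eta}\cong\J_\eta$. If $\alpha$ is an epsilon number greater than $\rho$, then $\J_0\cong\J_1$, and $\theta_2$ is either $\infty$ or the successor of an infinite additively indecomposable ordinal.
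\end{enumerate}
\end{theorem}

\subsection*{Previous work and what is new}

These results are due to Carlson \cite[Theorems 5.9, 7.2, 8.1, 8.8 and 8.9]{I}, who earlier analysed the structure of order one in \cite{C99}. He proves (C) when $\alpha=\rho\cdot\lambda$ with $\lambda$ infinite and additively indecomposable, and states (D) for epsilon numbers $\alpha>\rho$. To my knowledge his is the only previous proof for general $\rho$. For the pure structure defined by $\Sigma_1$- and $\Sigma_2$-elementarity, Carlson and Wilken \cite{CW} and Wilken \cite{W} give a full arithmetical description. That description contains much more information, but it requires ordinal notation systems based on Skolem hulls.

Carlson's proofs of (B) and (C), and hence of (D), depend on \emph{incompressible sets} \cite[Section 6]{I}. These are patterns none of whose points can be moved to an earlier component $I_\alpha$ by a covering. He develops a nine-part calculus for them and then constructs them along Cantor normal forms, using the recurrence structure of $\le_1$. The alternative he offers is the theory of isominimal sets from \cite{C09}.

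The proof below differs in three ways.
\begin{enumerate}
\item Neither theory is used. It suffices to have, for a root $\kappa$ and $\gamma<\kappa$, \emph{some} pattern in $\kappa$ with no covering into $\gamma$. Lemma~\ref{obs} obtains one by a direct minimality argument, without constructing it and without any recurrence theorem. This is the main simplification. The lemma can be viewed as a local analogue of Carlson's description of the core as the least $\kappa$ with $m(\kappa)=\infty$, when such a $\kappa$ exists \cite{C01}.
\item In (C), the required copies of this pattern are placed at the $<_1$-predecessors of $x$. This removes the indecomposability hypothesis, and with it the need for \cite[Lemma 6.1]{I}.
\item Part (D) is deduced in three short steps, with no computation of largest $\le_2$-successors.
\end{enumerate}
The strategy of translating intervals is Carlson's. Lemmas~\ref{basic} and~\ref{glue} are elementary facts from \cite[Section 3]{I}, and Lemma~\ref{trans} is a form of his Main Structural Lemma. All are proved here, and no result from the literature on patterns is assumed. Beyond recursive definitions we use only transfinite induction and finite combinatorics, so the proof works in Carlson's base theory $\mathsf{KP}\omega$. We do not treat the sequel \cite{II}, which makes further use of incompressible sets.

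\section{Elementary facts}

A \emph{$k$-edge} from $x$ to $y$ is a pair with $x<_ky$. An \emph{edge} is a $1$-edge or a $2$-edge.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item[\rm(a)] If $u\le v\le w$ and $u\le_1w$, then $u\le_1v$. The relation $\le_2$ is contained in $\le_1$. Each $\le_k$ is transitive, and $\{v:u\le_kv\}$ is closed under suprema of nonempty sets.
\item[\rm(b)] If $u<_1v$, then $u$ is a limit multiple of $\rho$. If $u<_2v$, then the ordinals $w<_1u$ are cofinal in $u$.
\item[\rm(c)] If $u<_1v$, then every pattern $Y\subseteq[u,v)$ recurs below $u$ over every pattern $X\subseteq u$.
\item[\rm(d)] If $u\le v\le_1w$ and $u\le_2w$, then $u\le_2v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first two assertions are immediate. For transitivity, compose reflections and chain the implications in (U). Now let $v$ be a limit of ordinals $v'<v$ with $u\le_kv'$. A pattern $Z\subseteq v$ is contained in one such $v'$, and $z\le_1v$ implies $z\le_1v'$ for $z\in Z$. This gives (D$_k$). A pattern that recurs over $X$ below every such $v'$ does so below $v$, which gives (U) when $k=2$.

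(b) We have $u>0$, since $\{0\}$ has no reflection into $0$. Given $b<u$, take a reflection $h$ of $\{\fl b,b,\fl u,u\}$ into $u$. If $\fl u<u$, then $h$ fixes $\fl u$ and hence $u$, which is impossible. So $u$ is a multiple of $\rho$, and $h(u)$ is a multiple of $\rho$ in $(b,u)$. If $u<_2v$, then (D$_2$) lets us also require $h(u)<_1u$.

(c) Given $b<u$, reflect $X\cup\{\fl b,b\}\cup Y$ into $u$.

(d) Assume $v<w$. Condition (D$_2$) passes from $w$ to $v$ because $z\le_1v$ implies $z\le_1w$. If $Y$ recurs below $u$ over $X$, then it does so below $w$. So some covering fixes $X$ and maps $Y$ into $(v,w)$. By (c) the image of $Y$, and hence $Y$ itself, recurs below $v$ over $X$.
\end{proof}

By (a), the ordinals $y$ with $x\le_1y$ form the interval $[x,m(x)]$, and the least $\le_1$-predecessor of any ordinal is a root. There is no root in $(\kappa_\alpha,m(\kappa_\alpha)]$. Hence the \emph{components} $I_\alpha$ partition $\Ord$ into consecutive intervals, and by transitivity no edge joins two components. In particular $\kappa_\alpha=\bigcup_{\alpha'<\alpha}I_{\alpha'}$, and $\alpha\mapsto\kappa_\alpha$ is continuous. Also $\alpha+1<\theta_1$ exactly when $m(\kappa_\alpha)<\infty$, and then $\kappa_{\alpha+1}=m(\kappa_\alpha)+1$. By (b), $I_\xi=\{\xi\}$ for $\xi\le\rho$, and no $2$-edge starts at a root.

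\begin{lemma}\label{glue}\leavevmode
\begin{enumerate}
\item[\rm(a)] Let $X<Y$ be patterns with no $2$-edge from $X$ to $Y$. If $h$ is a covering of $Y$ with $X<h(y)\le y$ for all $y\in Y$, then $\mathrm{id}_X\cup h$ is a covering.
\item[\rm(b)] Let $u<v$, where $u$ is a positive multiple of $\rho$. If there is no $2$-edge from $[0,u)$ to $[u,v)$, and every pattern in $[u,v)$ recurs below $u$, then $u\le_1v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), if $x\le_1y$ and $x<h(y)\le y$, then $x\le_1h(y)$. For (b), split a pattern $Z\subseteq v$ into the patterns $X=Z\cap u$ and $Y=Z\setminus u$. Take a covering of $Y$ into $u$ with image above $X$, and apply (a).
\end{proof}

\section{Obstruction and translation}

\begin{lemma}[Obstruction]\label{obs}
If $\kappa$ is a root and $\gamma<\kappa$, then some pattern contained in $\kappa$ has no covering into $\gamma$.
\end{lemma}

\begin{proof}
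Let $\mu\le\kappa$ be least such that every pattern in $\kappa$ has a covering into $\mu$. We must show that $\mu=\kappa$, so suppose $\mu<\kappa$. Clearly $\mu>0$. Moreover $\mu$ is a root: if $\mu'<_1\mu$, then composing with reflections shows that $\mu'$ has the property defining $\mu$.

Let $b<\mu$. By minimality, some pattern $W\subseteq\kappa$ has no covering into $b$. Replacing $W$ by its image under a covering, we may assume $W\subseteq\mu$. For any pattern $Z\subseteq\kappa$ there is a covering $h:W\cup Z\to\mu$. Necessarily $h(\max W)\ge b$, so
\begin{equation}\label{push}
b<h(z)<\mu\qquad\text{for all }z\in Z\setminus\mu .
\end{equation}
It follows that $\mu$ is a multiple of $\rho$. Otherwise \eqref{push}, with $b=\fl\mu$ and $Z=\{\fl\mu,\mu\}$, would give an ordinal in $(\fl\mu,\mu)$ with the same remainder modulo $\rho$ as $\mu$. By \eqref{push} again, every pattern in $[\mu,\kappa)$ recurs below $\mu$. Since $\mu$ is a root, no edge goes from $[0,\mu)$ to $[\mu,\kappa)$. Lemma~\ref{glue}(b) gives $\mu<_1\kappa$, although $\kappa$ is a root.
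\end{proof}

Call $a$ a \emph{cut below $v$} if there is no $2$-edge from $[0,a]$ to $(a,v)$. Call it a \emph{cut} if this holds with $v=\infty$. Every root, including $0$, is a cut, and so is every $m(\kappa_\alpha)<\infty$. Write $t_a(x)=a+x$.

\begin{lemma}[Translation]\label{trans}
If $a$ is a cut below $a+\gamma$, then $t_a$ is an isomorphism of $(0,\gamma]$ onto $(a,a+\gamma]$. Thus, if $a$ is a cut, $t_a$ is an isomorphism of $(0,\infty)$ onto $(a,\infty)$.
\end{lemma}

\begin{proof}
Let $c=a+\rho$, the least multiple of $\rho$ above $a$. We first show that points below $c$ can be ignored.

\smallskip\noindent
\emph{Claim.} Let $a$ be a cut below $v$, and let $u\in(a,v)$ be a limit multiple of $\rho$, so that $c<u$. To verify $u\le_kv$ it suffices to check (D$_k$) for patterns $Z$ with $\min Z=c$ and, if $k=2$, to check (U) for $X\cup Y\subseteq[c,u)$.
\smallskip

No edge starts in $(a,c)$, so no $2$-edge goes from $[0,c)$ to $[c,v)$. Given any pattern $Z\subseteq v$, reflect $\{c\}\cup(Z\setminus c)$ by the restricted (D$_k$), and extend by the identity on $Z\cap c$. By Lemma~\ref{glue}(a) this proves (D$_k$). In particular $u\le_1v$.

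For (U), let $Y$ recur below $u$ over $X$. Up to isomorphism, the resulting images $X\cup Y'$ differ only in which of finitely many pairs are $1$- or $2$-edges. So one isomorphism type occurs cofinally in $u$. Replacing $Y$ by a suitable $Y'$ of that type, we may assume $c<Y$. The restricted (U) now shows that $Y$ recurs below $v$ over $X\setminus c$. Extend the witnessing coverings, with images of $Y$ above $c$, by the identity on $X\cap c$. Only $1$-edges from some $x\in X\cap c$ to $Y$ need checking. For such an $x$, recurrence below $u$ over $X$ gives $x\le_1y$ for cofinally many $y<u$. Hence $x\le_1u\le_1v$, and these edges are preserved. This proves the claim.

\smallskip
For $x\ge\rho$ we have $a+x=\fl a+x$, while $t_a$ maps $(0,\rho)$ onto $(a,c)$. So on $(0,\infty)$ the map $t_a$ preserves, in both directions, the order, the graphs of the $f_\xi$, and being a limit multiple of $\rho$. It remains to show, by induction on $v\le\gamma$, that
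\[
u\le_kv\iff a+u\le_ka+v\qquad(0<u<v).
\]
Both sides fail unless $u$ is a limit multiple of $\rho$. In that case apply the claim with the cut $0$ on the left and the cut $a$ on the right. Reflections in the restricted (D$_k$) fix the least point of $Z$, and recurrence depends only on large $b$. So for $k=1$ the two sides express the same condition on the structures $[\rho,v)$ and $[c,a+v)$, and $t_a$ is an isomorphism between these by induction. For $k=2$ the condition also mentions which of their points are $\le_1v$, respectively $\le_1a+v$. These points correspond by the case $k=1$.
\end{proof}

If $a$ in Lemma~\ref{trans} is a multiple of $\rho$, then $t_a$ preserves the $f_\xi$ on all of $[0,\gamma]$. The only difference between $[0,\gamma]$ and $[a,a+\gamma]$ is then that edges may start at $a$, whereas none start at $0$. In this case we therefore have:
\begin{itemize}
\item[(T)] The map $t_a$ is a covering of every pattern in $[0,\gamma]$. If $h:R\to[a,a+\gamma]$ is a covering with $h(r)>a$ for all nonzero $r\in R$, then $t_a^{-1}\circ h$ is a covering.
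\end{itemize}

\begin{remark}
Carlson's form of the lemma assumes that $a$ is not a multiple of $\rho$ and that no $2$-edge goes from $[0,a)$ to $[a,a+\gamma)$. It concludes that $[1,1+\gamma]\cong[a,a+\gamma]$. This follows at once. No edge starts at $a$, so Lemma~\ref{trans} applies. The map $1+x\mapsto a+x$ agrees with $t_a$ from $\rho$ on. Within the two intervals, the points before $\rho$ and $a+\rho$, respectively, occur in no edge and in no equation $f_\xi(x)=y$.
\end{remark}

\section{Proof of the theorem}

\subsection*{Part (A)}

Let $a=m(\kappa_\alpha)$. No edge goes from $[0,a]$ to $(a,\infty)$, and none starts at $0$. So the isomorphism $t_a$ maps the components after $I_0$ onto the components after $I_\alpha$, in order. That is, for $0<\beta<\theta_1$ we have $\alpha+\beta<\theta_1$ and $I_{\alpha+\beta}=a+I_\beta\cong I_\beta$.\qed

\medskip
In particular, for $0<\xi\le\rho$ we have $\kappa_{\alpha+\xi}=m(\kappa_\alpha)+\xi$, which is a multiple of $\rho$ exactly when $\xi=\rho$. Using continuity at limit multiples of $\rho$, we obtain, for all $\alpha<\theta_1$,
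\begin{equation}\label{div}
\kappa_\alpha\text{ is a multiple of }\rho\iff\alpha\text{ is a multiple of }\rho .
\end{equation}

\subsection*{Part (B)}

Put $\kappa=\kappa_\alpha$ and write $m(\kappa)=\kappa+\ell$. Since $\kappa$ is a cut, it suffices to prove $\ell=m(\kappa_\beta)$. We use induction on $\beta$. If $\beta=0$, then $I_\alpha=\{\rho\}$ and both sides are $0$.

Let $\beta>0$. Every positive multiple of $\rho$ below $\alpha$ has the form $\alpha'=\rho\cdot(\gamma+\omega^{\beta'})$ with $\beta'<\beta$. By (A) and the induction hypothesis,
\begin{equation}\label{ih}
I_{\alpha'}=\kappa_{\alpha'}+[0,m(\kappa_{\beta'})].
\end{equation}
For each fixed $\beta'<\beta$ these $\alpha'$ are cofinal in $\alpha$, so the corresponding roots $\kappa_{\alpha'}$ are cofinal in $\kappa$. By \eqref{div}, statement (T) applies to these roots and to $\kappa$.

\emph{Suppose $\ell<m(\kappa_\beta)$.} Any pattern in $[\kappa,\kappa+\ell]$, after adding $\kappa$, has the form $\kappa+R$ for a pattern $R\subseteq[0,\ell]$ containing $0$. Take a reflection $g$ of $R$ into $\kappa_\beta$. It fixes $0$, and its image lies in $[0,m(\kappa_{\beta'})]$ for some $\beta'<\beta$. For each $\alpha'$ corresponding to this $\beta'$, the map
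\[
\kappa+r\longmapsto\kappa_{\alpha'}+g(r)
\]
is a covering into $I_{\alpha'}$. Indeed, edges not starting at $\kappa$ are preserved by Lemma~\ref{trans}, the $1$-edges starting at $\kappa$ are preserved by \eqref{ih}, and no $2$-edge starts at $\kappa$. Thus $\kappa+R$ recurs below $\kappa$. Lemma~\ref{glue}(b) gives $\kappa\le_1\kappa+\ell+1$, a contradiction.

\emph{Suppose $\ell>m(\kappa_\beta)$}, so that $\ell\ge\kappa_{\beta+1}$. By Lemma~\ref{obs}, some pattern $R\subseteq\kappa_{\beta+1}$ has no covering into $\kappa_\beta$, and we may assume $0\in R$. By Lemma~\ref{basic}(c) there is a covering $h:\kappa+R\to(0,\kappa)$. Since $h(\kappa)\le_1h(\kappa+r)$ for all $r\in R$, its image lies in one component $I_{\alpha'}$, with $0<\alpha'<\alpha$. Either $\kappa_{\alpha'}=h(\kappa)$ or $\kappa_{\alpha'}<_1h(\kappa)$, and in both cases $\kappa_{\alpha'}$ is a multiple of $\rho$. By \eqref{div}, equation \eqref{ih} applies to $\alpha'$. By (T), the map $t_{\kappa_{\alpha'}}^{-1}\circ h\circ t_\kappa$ is a covering of $R$ into $[0,m(\kappa_{\beta'})]\subseteq\kappa_\beta$, a contradiction.\qed

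\subsection*{Part (C)}

By \eqref{div}, $\kappa$ is a positive multiple of $\rho$. We prove by induction on the multiples $\delta$ of $\kappa$ that $\delta$ is a cut below $\delta+\kappa$. Lemma~\ref{trans} then shows that $t_\delta:(0,\kappa]\to(\delta,\delta+\kappa]$ is an isomorphism. The induction hypothesis first gives
\begin{equation}\label{pred}
w\le_1\delta\ \Longrightarrow\ w\text{ is a multiple of }\kappa .
\end{equation}
Otherwise $\delta'<w<\delta'+\kappa\le\delta$ for some multiple $\delta'$ of $\kappa$, and the edge $w<_1\delta'+\kappa$ translates back to an edge ending at the root $\kappa$.

Suppose that $x\le\delta<\delta+\gamma<\delta+\kappa$ and $x<_2\delta+\gamma$, with $\gamma$ least possible. Then $\delta$ is a cut below $\delta+\gamma$. By Lemma~\ref{obs}, choose a pattern $Y\subseteq\kappa$ with no covering into $\gamma$.

By Lemma~\ref{basic}(b), the ordinals $w<_1x$ are cofinal in $x$. Since $x\le_1\delta$, \eqref{pred} shows that $x$ and all these $w$ are multiples of $\kappa$. Thus $w+\kappa\le x$, and by the induction hypothesis and (T), $t_w$ is a covering of $Y$ into $[w,x)$. So $Y\subseteq x$ and $Y$ recurs below $x$. By (U), it has a covering into $(\delta,\delta+\gamma)$. By (T), it then has a covering into $\gamma$, a contradiction.\qed

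\subsection*{Part (D)}

Write $I=I_\alpha$ and $N=\{\nu_\xi:\xi<\theta_2\}$. Note that \eqref{pred} now holds for every multiple $\delta$ of $\kappa$.

\medskip\noindent
\emph{Step 1. If $\nu\in N$, then $m(\nu)=m(\kappa)$, and no $2$-edge goes from $[0,\nu)$ to $[\nu,\infty)$.}

By Lemma~\ref{basic}(d) and the $\le_2$-minimality of $\nu$, no $2$-edge goes from $[0,\nu)$ to $[\nu,m(\nu)]$. No edge joins two components, so it suffices to rule out $m(\nu)<m(\kappa)$. In that case every pattern in $[\nu,m(\nu)]$ recurs below $\kappa$, by Lemma~\ref{basic}(c). By (C) and (T), it recurs below $\delta+\kappa$ for every multiple $\delta$ of $\kappa$, and hence below $\nu$. Lemma~\ref{glue}(b) gives $\nu\le_1m(\nu)+1$, which is absurd.

\medskip\noindent
\emph{Step 2. If $\xi+1<\theta_2$, then $\nu_{\xi+1}=a+\kappa$ for a cut $a$ that is a multiple of $\kappa$.}

Let $\delta\in[\nu_\xi,\nu_{\xi+1})$ be a multiple of $\kappa$. The least $x$ with $x\le_2\delta$ is $\le_2$-minimal, lies in $I$, and is a multiple of $\kappa$ by \eqref{pred}. So $x\in N$ and $x\le\nu_\xi$. Step 1 forces $x=\nu_\xi$, and thus $\nu_\xi\le_2\delta$. If $\nu_{\xi+1}$ were a limit multiple of $\kappa$, Lemma~\ref{basic}(a) would now give $\nu_\xi<_2\nu_{\xi+1}$, contrary to minimality. Hence $\nu_{\xi+1}=a+\kappa$ for a multiple $a$ of $\kappa$. A $2$-edge from $[0,a]$ cannot end in $(a,a+\kappa)$ by (C), and cannot end in $[a+\kappa,\infty)$ by Step 1. So $a$ is a cut.

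\medskip\noindent
\emph{Step 3. Translate by $a$.}

The isomorphism $t_a$ sends $\kappa$ to $\nu_{\xi+1}$. It therefore maps $I=[\kappa,m(\kappa)]$ onto $[\nu_{\xi+1},m(\nu_{\xi+1})]$, which is $I\cap[\nu_{\xi+1},\infty)$ by Step 1. It preserves divisibility by $\kappa$ in both directions. Since $0$ and $a$ are cuts, the same holds for $\le_2$-minimality. So it maps $N$ onto $N\cap[\nu_{\xi+1},\infty)$. For all $\eta<\theta_2$ we obtain
\begin{equation}\label{shift}
\xi+1+\eta<\theta_2,\qquad a+\nu_\eta=\nu_{\xi+1+\eta},\qquad \J_\eta\cong\J_{\xi+1+\eta}.
\end{equation}
Given $\eta=1+\zeta<\theta_2$, apply \eqref{shift} with $\xi$ and with $0$ to get
\[
\J_{\xi+\eta}=\J_{\xi+1+\zeta}\cong\J_\zeta\cong\J_{1+\zeta}=\J_\eta .
\]

Finally, let $\alpha>\rho$ be an epsilon number. Then $\alpha=\rho\cdot\omega^\alpha$, so (B) gives $m(\kappa)=\kappa+m(\kappa)\ge\kappa+\kappa$. By \eqref{pred}, a $2$-edge ending at $\kappa+\kappa$ would start at one of the roots $0$ and $\kappa$, which is impossible. Thus $\kappa$ and $\kappa+\kappa$ both lie in $N$. So $\theta_2>1$, and \eqref{shift} gives $\J_0\cong\J_1$. The supremum of a nonempty subset of $N$ is a multiple of $\kappa$ in $I$, and is $\le_2$-minimal by Step 1. Hence, if $\theta_2\ne\infty$, then $\theta_2=\theta+1$ for some $\theta>0$. By \eqref{shift}, $\xi+1+\theta=\theta$ for all $\xi<\theta$, so $\theta$ is infinite and additively indecomposable.\qed

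\end{document}
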